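\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\RANK}{\mathrm{RANK}}
\newcommand{\GEN}{\mathrm{GEN}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Beta}{\mathrm{Beta}}

\title{Tight Bounds for Contests with Threshold Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a contest designer who values additional output from a player only between a lower and an upper threshold. Elkind, Ghosh and Goldberg showed that some optimal rank-order contest for this objective has at most three prize levels. We show that two levels suffice for every distribution of abilities. For regular distributions, the lower level goes to at most one player. An objective that is convex between $k$ breakpoints needs at most $k+1$ levels and is approximated within a factor of $k+1$ by a contest with equal prizes. Both bounds are tight. We also answer their question of whether rank-order contests satisfy a Bulow--Klemperer theorem. With a regular distribution, an upper threshold only, and a fixed budget, a rank-order contest needs $(c+o(1))n$ players in the worst case to match the optimal general contest with $n$ players, where $c=3.146\ldots$ solves $c-\ln c=2$. If individual prizes are bounded instead, it needs $n+(1+o(1))\sqrt{2n/\pi}$ players. With a positive lower threshold, or without regularity, no number of players is enough.
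\end{abstract}

\section{Introduction}
In a contest, players compete for prizes by producing outputs, and they bear the cost of these outputs whether or not they win. An organizer who chooses the prizes faces two practical questions. How many different prizes should she offer? And how much does she lose by looking only at the ranking of the players, rather than at their scores?

We address both questions in the incomplete information model of Elkind, Ghosh and Goldberg~\cite{EGG}. Abilities are private and drawn independently from a known distribution $F$. Producing output $b$ costs $b/v$ for a player of ability $v$, and the players are in Bayes--Nash equilibrium.

\subsection{Designer's Objective}
The designer receives $\sum_i h(b_i)$, where $b_i$ is the output of player $i$ and $h$ is non-decreasing. Our main example is the \emph{linear threshold} objective of~\cite{EGG},
\begin{equation}\label{eq:lt}
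h(b)=\big(\min(b,B_H)-B_L\big)_+,\qquad 0\le B_L<B_H ,
\end{equation}
where $x_+=\max(x,0)$. It describes, for instance, a teacher who gains nothing from a score below the pass mark and nothing further once a student has mastered the material. This function is convex on each side of $B_H$. As we shall see, the upper threshold can force an additional prize level, but the lower threshold cannot.

\subsection{Other Modeling Choices}
A \emph{rank-order} contest attaches a fixed prize to each rank. A \emph{general all-pay} contest may also use the values of the outputs. Prizes are non-negative. In the \emph{unit-sum} model they add up to at most $1$, and in the \emph{unit-range} model each is at most $1$. A rank-order contest is \emph{simple} if all its positive prizes are equal. Unless we say otherwise, our statements hold in both models.

\subsection{Our Results}
\subsubsection{Contests with Rank-Order Allocation}
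For the linear threshold objective, it is proved in~\cite[Theorems 3.4 and 3.5]{EGG} that three prize levels suffice and that a simple contest is a $2$-approximation. We reduce three levels to two, for every $F$ and all thresholds (Theorem~\ref{thm:levels}). If $F$ is regular and the optimum is positive, then every optimal contest has prizes
\[
(w,\ldots,w,w',0,\ldots,0),\qquad 0\le w'\le w,
\]
so the designer has to choose only one real number (Theorem~\ref{thm:regular}).

The first result extends to objectives that are convex between $k$ breakpoints: $k+1$ levels suffice, and a simple contest is a $(k+1)$-approximation. Neither bound can be improved for any $k$ (Theorem~\ref{thm:simple}). In particular, the factor $2$ of~\cite{EGG} is exact, and no constant number of levels works for all S-shaped objectives.

\subsubsection{General All-Pay Contests}
The conclusion of~\cite{EGG} asks how well rank-order contests approximate the optimal general contest, and whether an additional player closes the gap as in the theorem of Bulow and Klemperer~\cite{BK}. No guarantee of either kind exists if $B_L>0$ or if $F$ may be irregular (Proposition~\ref{prop:none}). In the remaining case we prove the following.
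\begin{itemize}
\item With the same number of players, a rank-order contest obtains half of the general optimum. This is tight for two players (Theorem~\ref{thm:half}).
\item For unit-sum prizes, $cn+4$ players suffice to match the general optimum with $n$ players, where $c=3.146\ldots$ solves $c-\ln c=2$. No smaller constant works (Theorem~\ref{thm:sum}). By contrast, one additional player suffices when there is no upper threshold~\cite{BK}.
\item For unit-range prizes, the number of additional players required is $(1+o(1))\sqrt{2n/\pi}$ (Theorem~\ref{thm:range}).
\end{itemize}

\subsection{Related Work}
The closest work is~\cite{EGG}. We use its model and its decomposition of rank-order contests into simple ones. Its three-level theorem fixes the two abilities at which output crosses the thresholds and then moves to a vertex of a polytope. Our proof modifies that argument by fixing only the upper crossing. Two levels were known for one-sided thresholds~\cite[Section 3.2]{EGG}.

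The equilibrium of rank-order contests is due to Moldovanu and Sela~\cite{MS}, and its uniqueness to Chawla and Hartline~\cite{CH}. Olszewski and Siegel~\cite{OS} and Zhang~\cite{Zhang} show that convex costs, which act much like a concave objective, can call for many distinct prizes. Golrezaei, Hajiaghayi and Shin~\cite{GHS} treat non-convex objectives with identical players. They combine first-order conditions with the variation diminishing property~\cite{Karlin} to obtain optimal prizes of a different shape, $w_1\ge w_2=\dots=w_{n-1}$. Theorem~\ref{thm:regular} uses the same combination of tools.

For total output, that is, without thresholds, Chawla, Hartline and Nekipelov~\cite[Theorem 3.6]{CHN} prove that rank-based auctions are a $2$-approximation for regular distributions. Theorem~\ref{thm:half} extends this guarantee, in our two prize models, to an arbitrary upper threshold. General contests with an upper threshold are close to auctions with a public budget, which were solved by Laffont and Robert~\cite{LR}. Our upper bound on general contests is a version of the Lagrangian ironing used in that literature. Feng and Hartline~\cite{FH} show, under a stronger regularity assumption, that the all-pay auction with a public budget is an $n/(n-1)$-approximation. There the budget forces the strongest bidders to tie. In our setting nothing stops a player from exceeding $B_H$, and a rank-order contest cannot produce such ties.

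The number of additional bidders needed to match an optimal mechanism is known as the competition complexity~\cite{EFFTW}. Babaioff, Feng and Luo~\cite{BFL} study it for multi-unit auctions. Reducing regular distributions to triangular revenue curves is a standard device; see, e.g.,~\cite{AHNPY}.

\section{Notation and Preliminaries}\label{sec:prelim}
There are $n\ge2$ players. The distribution $F$ is differentiable and has support $[0,1]$. We index a player of ability $v$ by her \emph{quantile} $u=1-F(v)$, so small quantiles are strong. Her ability is $V(u)=F^{-1}(1-u)$. The function $V$ is continuous and strictly decreasing, with $V(0)=1$ and $V(1)=0$.

As in~\cite{EGG}, we consider symmetric contests and equilibria. By Myerson's characterization~\cite{Myerson}, the expected prize of a player is non-increasing in her quantile. Write it, almost everywhere, as $\kappa([u,1])$ for a measure $\kappa$ on $(0,1]$ of mass at most $1$. Her output is then
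\begin{equation}\label{eq:output}
\beta(u)=\int_{[u,1]}V\,d\kappa .
\end{equation}

\subsection{Contests with a Rank-Order Allocation of Prizes}
Let the prizes be $w_1\ge\dots\ge w_n\ge0$. Put $\lambda_j=1/j$ for unit-sum and $\lambda_j=1$ for unit-range. \emph{Simple contest $j$}, for $1\le j\le n-1$, gives $\lambda_j$ to each of the top $j$ players. Its measure has density $\lambda_jg_{n,j}$, where
\[
g_{n,j}(u)=(n-1)\binom{n-2}{j-1}u^{j-1}(1-u)^{n-1-j}\le n-1
\]
is the $\Beta(j,n-j)$ density. Let $\beta_j$ be its output function. With $\alpha_j=(w_j-w_{j+1})/\lambda_j$, the equilibrium output for the prizes $w$ is
\[
\beta_\alpha=\sum_{j=1}^{n-1}\alpha_j\beta_j ;
\]
see~\cite{MS,CH} and~\cite[Section 3]{EGG}. The attainable vectors are those with $\alpha\ge0$ and $\sum_j\alpha_j\le1$, and equality in the sum forces $w_n=0$. When $w_n=0$, the number of distinct positive prizes, or \emph{levels}, is the number of positive $\alpha_j$. We write $\kappa_w$ for the measure of such a contest; its mass is $w_1$. For $\alpha\ne0$, the function $\beta_\alpha$ is continuous and strictly decreasing, and $\beta_\alpha(1)=0$.

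\subsection{General All-Pay Contests}
In the unit-sum model, the players with quantile at most $s$ can receive a prize only if such players exist. This gives the constraint~\cite{Matthews}
\begin{equation}\label{eq:feasible}
n\int\min(u,s)\,d\kappa(u)\le1-(1-s)^n\qquad(0\le s\le1).
\end{equation}
The winner-take-all density $g_{n,1}$ satisfies it with equality for every $s$. Let
\[
\eta(p)=\frac{1-(1-p)^n}{np}=\frac1n\sum_{i=0}^{n-1}(1-p)^i .
\]
This function decreases from $1$ to $1/n$. In the unit-sum model, the \emph{pooling contest at $p$} splits the prize equally among the players whose output is at least $V(p)\eta(p)$. In the unit-range model, it gives $1$ to each player whose output is at least $V(p)$. In equilibrium, the players with $u\le p$ meet the requirement exactly and the others produce nothing.

\begin{definition}[Regular Distributions]
$F$ is \emph{regular} if $uV(u)$ is concave. For $0<s<1$, the \emph{triangular} function with peak $s$ is
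\[
T_s(u)=\min\Big\{1,\frac{s(1-u)}{(1-s)u}\Big\},\qquad\text{so that}\qquad uT_s(u)=\frac{\min(u,s)-su}{1-s}.
\]
\end{definition}

\begin{lemma}\label{lem:tri}
Let $F$ be regular.
\begin{enumerate}
\item[(a)] For $0\le a<1$, the function $(u-a)V(u)$ is concave on $[a,1]$.
\item[(b)] For $0<p<1$, there is a measure $\mu$ on $[p,1)$ of mass $V(p)$ such that $\min(V,V(p))=\int T_s\,d\mu(s)$. In particular, $V\ge V(p)T_p$.
\end{enumerate}
\end{lemma}

Consider a rank-order contest with $N$ players and $w_N=0$. Let $W(i)=w_1+\dots+w_i$ and $Y\sim\Bin(N,s)$. The expected total prize of the players with quantile at most $s$ is $N\int\min(u,s)\,d\kappa_w=\E W(Y)$. Hence the total output for $V=T_s$ is
\begin{equation}\label{eq:S}
S_N(w,s):=\int Nu\,T_s(u)\,d\kappa_w(u)=\frac{\E W(Y)-sW(N)}{1-s}.
\end{equation}

\subsection{Objective Functions}
Let $h:[0,\infty)\to[0,\infty)$ be non-decreasing with $h(0)=0$. The designer's utility is
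\[
U=n\int_0^1h(\beta(u))\,du .
\]
We write $\RANK_n$ and $\GEN_n$ for its supremum over rank-order contests and over general contests with $n$ players.

\begin{definition}[Breakpoints]
The objective $h$ \emph{has $k$ breakpoints} if there are $0<b_1<\dots<b_k$ such that $h$ is convex on each of $(0,b_1),(b_1,b_2),\dots,(b_k,\infty)$.
\end{definition}

The linear threshold objective has one breakpoint, $B_H$. The next lemma allows us to use step functions and triangular functions in examples.

\begin{lemma}\label{lem:approx}
Let $V_0:[0,1]\to[0,1]$ be non-increasing and left-continuous. Then $V_0$ is the pointwise limit on $(0,1)$ of ability functions of differentiable distributions with support $[0,1]$. If $V_0=T_s$, these distributions can be taken regular. For a fixed number of players and Lipschitz $h$, the utilities of the rank-order contests converge uniformly to those computed from $V_0$, and the utility of each pooling contest converges as well.
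\end{lemma}

\section{Rank-Order Allocation of Prizes}\label{sec:rank}
\subsection{Number of Prize Levels}
Our first theorem makes no assumption on $F$ beyond those of the model.

\begin{theorem}\label{thm:levels}
If $h$ has $k$ breakpoints, then some optimal rank-order contest has at most $k+1$ levels. In particular, for the linear threshold objective, some optimal contest is a convex combination of at most two simple contests.
\end{theorem}

The proof fixes the quantiles at which output crosses the breakpoints. On the resulting polytope the objective is convex, so it is maximized at a vertex. For regular distributions we can also say which simple contests are combined.

\begin{theorem}\label{thm:regular}
Let $F$ be regular, let $h$ be a linear threshold objective, and suppose that $\RANK_n>0$. Then every optimal $\alpha$ is supported on one index or on two consecutive indices. Equivalently, every optimal contest has, for some real $x\in[1,n-1]$, the prizes
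\[
w_i=\min\{1,(x-i+1)_+\}\quad\text{(unit-range)},\qquad
w_i=\tfrac1x\min\{1,(x-i+1)_+\}\quad\text{(unit-sum)}.
\]
\end{theorem}

The algorithm of~\cite{EGG} examines $O(n^3)$ triples of simple contests. By Theorem~\ref{thm:levels}, it is enough to search the $O(n^2)$ edges of the simplex. By Theorem~\ref{thm:regular}, $n-2$ edges are enough for regular $F$.

\subsection{Simple vs.\ Optimal}
\begin{theorem}\label{thm:simple}
Let $k\ge1$.
\begin{enumerate}
\item[(a)] If $h$ has $k$ breakpoints, some simple contest has utility at least $\RANK_n/(k+1)$.
\item[(b)] For every $\delta\in(0,1)$ there are $n$, $F$, and a concave piecewise linear $h$ with $k$ breakpoints such that every simple contest, and every combination of two consecutive simple contests, has utility less than $\RANK_n/(k+1-\delta)$. In this instance, every optimal contest has at least $k+1$ levels. For $k=1$, the objective is a linear threshold objective.
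\end{enumerate}
\end{theorem}

Part (b) shows that Theorem~\ref{thm:levels} and part (a) are tight, and that Theorem~\ref{thm:regular} fails without regularity. Its instance has $k+1$ groups of players whose sizes decrease geometrically. A mixed contest motivates each group with a small share of the prizes, whereas a simple contest extracts significant value from only one group.

\section{General All-Pay Contests}\label{sec:gen}
We now compare rank-order contests with general contests under the linear threshold objective. We begin with the cases in which no comparison is possible.

\begin{proposition}\label{prop:none}
Fix $n,N\ge2$.
\begin{enumerate}
\item[(a)] If $0<B_L<\min(B_H,1)$, there is a regular $F$ with $\RANK_N=0<\GEN_n$.
\item[(b)] If $B_L=0$ and $B_H=1$, the ratio $\GEN_n/\RANK_N$ is unbounded over all $F$.
\end{enumerate}
\end{proposition}

In the rest of this section, $F$ is regular and $h(b)=\min(b,B)$ for some $B>0$.

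\subsection{Equal Numbers of Players}
\begin{theorem}\label{thm:half}
$\GEN_n\le2\,\RANK_n$. For $n=2$, the constant cannot be improved.
\end{theorem}

\subsection{Additional Players}
Let $N^*(n)$ be the least $N\ge2$ such that $\RANK_N\ge\GEN_n$ for all regular $F$ and all $B>0$. Both contests have the same prize constraint, and both may depend on $F$ and $B$.

\begin{theorem}\label{thm:sum}
Let $c=3.146\ldots$ be the root of $c-\ln c=2$ that exceeds $1$. In the unit-sum model, $\RANK_N\ge\GEN_n$ whenever $N\ge cn+4$. Moreover, $N^*(n)=(c+o(1))n$.
\end{theorem}

To see where $c$ comes from, suppose that a fraction $\sigma/n$ of the population has ability close to $1$, and that $B\approx1/\sigma$. A pooling contest collects total output $1$ unless no strong player appears, which happens with probability about $e^{-\sigma}$. A rank-order contest must offer about $\sigma$ prizes to keep outputs below $B$. It loses output whenever fewer than $\sigma$ strong players appear. With $\gamma n$ players, this has probability roughly $e^{-(\gamma-1-\ln\gamma)\sigma}$. The two exponents agree at $\gamma=c$. The main work is to show that no regular distribution is worse. We do this by a duality argument that reduces the problem to one inequality for the binomial distribution.

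\begin{theorem}\label{thm:range}
In the unit-range model, $\RANK_N\ge\GEN_n$ whenever $N-\sqrt N\ge n$. Moreover, $N^*(n)=n+(1+o(1))\sqrt{2n/\pi}$.
\end{theorem}

\section{Conclusion}
We determined the number of prize levels that a threshold objective requires, the worst-case loss from using equal prizes, and the asymptotic number of players with which a rank-order contest matches a general one. Three quantities remain open: the exact value of $N^*(n)$ for each $n$, the best constant in Theorem~\ref{thm:half} for each $n\ge3$, and the approximation ratio of simple contests when $F$ is regular.

\appendix
\section{Appendix for Section~\ref{sec:prelim}}
\subsection{Proof of Lemma~\ref{lem:tri}}
A continuous concave function $R$ on $[0,1]$ with $R(0)=R(1)=0$ satisfies
\[
R(u)=\int_{(0,1)}(\min(u,s)-su)\,d\nu(s),
\]
where $\nu$ is the non-negative measure $-R''$. Thus $R(u)/u=\int T_s(u)\,d\mu(s)$ with $d\mu=(1-s)\,d\nu$.

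For (a), take $R(u)=uV(u)$. On $[a,1]$, the function $(u-a)T_s(u)$ is the minimum of $u-a$ and a positive multiple of $1+a-u-a/u$. It is therefore concave, and so is its integral against $\mu$.

For (b), take $R(u)=\min(uV(u),uV(p))$. This function is linear on $[0,p]$, so $\mu$ is carried by $[p,1)$. Evaluating at $u=p$ shows that its mass is $V(p)$. Finally, $T_s\ge T_p$ for $s\ge p$. \qed

\subsection{Proof of Lemma~\ref{lem:approx}}
Set $V_0=1$ on $(-\infty,0]$. Average $V_0$ over $[u-\epsilon,u]$ with a smooth kernel, and multiply by $1-u^{1/\epsilon}$ to obtain $\widetilde V$. If $V_0=T_s$, instead let $\widetilde V$ be an average of $T_{s'}$ over $s'\in[s-\epsilon,s]$ with a smooth kernel. Put $V=(1-\epsilon)\widetilde V+\epsilon(1-u)$. This function is $C^1$, with $V'\le-\epsilon$, $V(0)=1$ and $V(1)=0$. In the second case $uV(u)$ is concave. As $\epsilon\to0$, we have $V\to V_0$ pointwise on $(0,1)$ and hence in $L^1$.

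By \eqref{eq:output}, replacing $V_0$ with $V$ changes each output in a rank-order contest by at most $(n-1)\|V-V_0\|_1$. The utility of the pooling contest at $p$ is a continuous function of $V(p)$. \qed

\section{Appendix for Section~\ref{sec:rank}}
\subsection{First-Order Condition}
\begin{lemma}\label{lem:foc}
Let $h$ be a linear threshold objective, and let $\alpha$ be optimal with positive utility. Let $(u_H,u_L)$ be the interval of quantiles $u\in(0,1)$ with $B_L<\beta_\alpha(u)<B_H$, and put $\Gamma_j=\int_{u_H}^{u_L}\beta_j(u)\,du$. Then $\sum_j\alpha_j=1$, and $\alpha_j>0$ only if $j$ maximizes $\Gamma_j$.
\end{lemma}
\begin{proof}
The interval is non-empty because $\beta_\alpha(0)>B_L$ and $\beta_\alpha(1)=0$. The function $h$ is Lipschitz, and it is differentiable at $\beta_\alpha(u)$ for all but finitely many $u$. By dominated convergence, the derivative of $U$ in a feasible direction $\delta$ is $n\sum_j\delta_j\Gamma_j$. This must be non-positive, and every $\Gamma_j$ is positive. Both claims follow.
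\end{proof}

\subsection{Omitted Proofs}
\subsubsection{Proof of Theorem~\ref{thm:levels}}
Since $h$ is non-decreasing, we may restrict attention to the simplex $\Delta=\{\alpha\ge0:\sum_j\alpha_j=1\}$. The function $h$ has countably many discontinuities and each $\beta_\alpha$ is injective. By dominated convergence, $U$ is continuous on $\Delta$, so it has a maximizer $\alpha^*$.

For each breakpoint $b_l$ we impose one linear constraint on $\alpha$.
\begin{itemize}
\item If $b_l<\beta_{\alpha^*}(0)$, let $u_l$ solve $\beta_{\alpha^*}(u_l)=b_l$, and require $\beta_\alpha(u_l)=b_l$.
\item Otherwise, require $\beta_\alpha(0)\le b_l$.
\end{itemize}
These constraints define a polytope $P\subseteq\Delta$ that contains $\alpha^*$. Fix $u\in(0,1)$ different from the $u_l$. As every $\beta_\alpha$ is strictly decreasing, $\beta_\alpha(u)$ lies strictly on the same side of each $b_l$ for all $\alpha\in P$. So $\alpha\mapsto h(\beta_\alpha(u))$ is convex on $P$, and therefore $U$ is convex on $P$. Some vertex of $P$ thus has utility at least $U(\alpha^*)$.

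A vertex makes $n-1$ linearly independent constraints tight. At most $k+1$ of these are not of the form $\alpha_j\ge0$. Hence the vertex has at most $k+1$ positive coordinates. \qed

\subsubsection{Proof of Theorem~\ref{thm:regular}}
By Lemma~\ref{lem:foc}, it suffices to show that any two maximizers of $\Gamma_j$ differ by at most $1$. Let $L(u)=\min\{(u-u_H)_+,u_L-u_H\}$. By Fubini's theorem, $\Gamma_j=\lambda_j\int_0^1LVg_{n,j}\,du$. Therefore:
\begin{itemize}
\item for unit-range, $\Gamma_j=\E\varphi(X_j)$ with $\varphi=LV$ and $X_j\sim\Beta(j,n-j)$;
\item for unit-sum, $n\Gamma_j=\E\varphi(X_j)$ with $\varphi=LV/u$ and $X_j\sim\Beta(j+1,n-j)$.
\end{itemize}
In both cases the density of $X_j$ is a constant multiple of $\omega(u)z^j$, where $z=u/(1-u)$ and $\omega>0$ does not depend on $j$.

Let $M=\max_j\E\varphi(X_j)>0$. We claim that $\{\varphi>M\}$ is an interval $(a,b)$ with $0\le a<b<1$. Put $m(u)=M$ for unit-range and $m(u)=Mu$ for unit-sum. Then $\varphi(u)>M$ exactly when $u>u_H$ and
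\[
(u-u_H)V(u)>m(u)\qquad\text{and}\qquad(u_L-u_H)V(u)>m(u).
\]
The first condition defines an interval by Lemma~\ref{lem:tri}(a). The second defines an interval by monotonicity. Since $\varphi(u)\to0$ as $u\to1$, their intersection stays away from $1$. It is non-empty, as otherwise $\E\varphi(X_j)<M$ for all $j$. This proves the claim.

Suppose that $i$ and $l$ are maximizers and $i<j<l$. Put $x=z^{l-i}$, which increases with $u$, and put $\theta=(j-i)/(l-i)$. Let $A+Cx$ be the chord of the strictly concave function $x^\theta$ between the values of $x$ at $u=a$ and $u=b$. Then
\[
Q=z^j-Az^i-Cz^l=z^i(x^\theta-A-Cx)
\]
is positive for $u\in(a,b)$ and non-positive elsewhere. It follows that $\int_0^1(\varphi-M)\,\omega\,Q\,du>0$. The terms with $z^i$ and $z^l$ integrate to zero, because $i$ and $l$ are maximizers. Hence $\E\varphi(X_j)>M$, a contradiction. \qed

\subsubsection{Proof of Theorem~\ref{thm:simple}}
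\paragraph{Part (a).} If $\alpha$ has support $J$, then $\beta_\alpha\le\max_{j\in J}\beta_j$. As $h$ is non-negative and non-decreasing,
\begin{equation}\label{eq:support}
h(\beta_\alpha)\le\sum_{j\in J}h(\beta_j).
\end{equation}
Integrate this for the contest given by Theorem~\ref{thm:levels}.

\paragraph{Part (b).} Fix $0<\epsilon<1/(2k)$. Define $v_0=1$, $b_1=1/\epsilon$, and recursively
\[
v_l=b_l/\epsilon\quad(l\ge1),\qquad b_l=v_{l-1}/\epsilon^{l+1}\quad(l\ge2).
\]
Let $V=v_i$ on $(\epsilon^{i+1},\epsilon^i]$ for $0\le i<k$, and let $V=v_k$ on $[0,\epsilon^k]$. Let
\[
H(b)=\sum_{l=1}^k\epsilon^{-l}\min(1,b/b_l).
\]
For unit-range, put $h=H$ and $\tau(x)=1$. For unit-sum, put $h(b)=H(nb)$ and $\tau(x)=1/x$. In both cases $h(\beta_\alpha)=H(\sum_j\alpha_j\widetilde\beta_j)$, where
\[
\widetilde\beta_j(u)=\tau(j/n)\,\E\big[V(X)\mathbf 1\{X\ge u\}\big],\qquad X\sim\Beta(j,n-j).
\]
We let $n\to\infty$. If $j/n\to x$, then $X\to x$ in probability.

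\emph{Simple contests.} Take any sequence of indices $j$, and pass to a subsequence on which $j/n\to x$. If $x=0$, then for every $u>0$,
\[
\widetilde\beta_j(u)\le v_k\,\frac nj\,\frac{\E X^2}{u^2}=\frac{v_k(j+1)}{(n+1)u^2}\to0 .
\]
Since $H$ is bounded, $U/n\to0$. If $x>0$, then $\limsup\widetilde\beta_j(u)\le\tau(x)V(x)\mathbf 1\{u\le x\}$, and so
\[
\limsup U/n\le xH(\tau(x)V(x)).
\]
Let $V(x)=v_i$, so that $x\le\epsilon^i$. In the right-hand side, term $l\le i$ of $H$ contributes at most $\epsilon^{i-l}$. Since $x\tau(x)\le1$, term $l>i$ contributes at most $v_{l-1}\epsilon^{-l}/b_l$, which equals $1$ for $l=1$ and $\epsilon$ for $l\ge2$. Thus one term contributes at most $1$, and each of the others at most $\epsilon$. We conclude that
\[
\limsup U/n\le1+k\epsilon .
\]
The pointwise limits above also hold for $j+1$. The same bound therefore applies to every combination of $j$ and $j+1$.

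\emph{A mixed contest.} Let $x_i=(1-\epsilon)\epsilon^i$, so that $V=v_i$ near $x_i$. Put weight $1-k\epsilon$ on the index $\lfloor x_0n\rfloor$, and weight $\epsilon$ on $\lfloor x_ln\rfloor$ for each $1\le l\le k$. In the limit, $\sum_j\alpha_j\widetilde\beta_j(u)$ is at least $1-k\epsilon$ for $u<x_0$, and at least $\epsilon v_l=b_l$ for $u<x_l$. Hence
\[
\liminf U/n\ge\sum_{l=1}^kx_l\epsilon^{-l}+(x_0-x_1)(1-k\epsilon)=k(1-\epsilon)+(1-\epsilon)^2(1-k\epsilon).
\]

For small $\epsilon$ and then large $n$, the ratio of the two utilities exceeds $k+1-\delta$. Divide $V$ by $v_k$, rescale the argument of $h$ accordingly, and apply Lemma~\ref{lem:approx} to obtain a distribution $F$. The ratio exceeds $k$, so by \eqref{eq:support} no optimal $\alpha$ has at most $k$ positive entries. For $k=1$, the function $h$ is a positive multiple of \eqref{eq:lt} with $B_L=0$. \qed

\section{Appendix for Section~\ref{sec:gen}}
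\subsection{Duality}
Let $h(b)=\min(b,B)$. For a contest with $n$ players and $t\ge0$, bound $h(\beta(u))$ by $B$ for $u\le t/n$ and by $\beta(u)$ otherwise. Fubini's theorem gives
\begin{equation}\label{eq:weak}
U\le tB+\int(nu-t)_+V(u)\,d\kappa(u).
\end{equation}
Let $D_n(t)$ be the supremum of the integral over general contests with $n$ players.

\begin{lemma}\label{lem:dual}
Let $\rho>0$. Suppose that for every $t\in(0,n)$ there is a rank-order contest $w$ with $N$ players such that
\begin{equation}\label{eq:goal}
D_n(t)\le\int(\rho Nu-t)_+V(u)\,d\kappa_w(u).
\end{equation}
Then $\GEN_n\le\rho\,\RANK_N$.
\end{lemma}
\begin{proof}
Let $A(t)=\max_w\int(Nu-t)_+V\,d\kappa_w$. The hypothesis gives $D_n(\rho t)\le\rho A(t)$ for $0<\rho t<n$. This extends to $t=0$ because both sides are Lipschitz in $t$. It extends to $\rho t\ge n$ because the left-hand side then vanishes.

Apply Lemma~\ref{lem:foc} to an optimal rank-order contest with $N$ players. Here $u_L=1$. With $t=Nu_H$ we obtain
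\[
\RANK_N=tB+N\max_j\Gamma_j=tB+A(t).
\]
By \eqref{eq:weak}, $\GEN_n\le\rho tB+D_n(\rho t)\le\rho\,\RANK_N$.
\end{proof}

We next bound $D_n(t)$. Write $g=g_{n,1}$ and $I(s)=\int_s^1(1-s/u)\,g(u)\,du$.

\begin{lemma}\label{lem:iron}
Consider the unit-sum model with regular $F$, and let $0<t<n$. There is $p\in(t/n,1)$ such that, with $\mu$ as in Lemma~\ref{lem:tri}(b),
\[
D_n(t)\le\Big(1-\frac t{np}\Big)V(p)\qquad\text{and}\qquad D_n(t)\le\int d(s)\,d\mu(s),
\]
where $d(s)=1-(1-s)^n-t\eta(p)+tI(s)$. Moreover, for $s\ge p$,
\begin{equation}\label{eq:d}
d(s)\le1-t\eta(p)-\frac{(1-s)^{n+1}}{1+ns}.
\end{equation}
\end{lemma}
\begin{proof}
Let $r(u)=(nu-t)_+V(u)$, and let $p$ maximize $r(u)/u$. Then $t/n<p<1$. Define
\[
\bar r(u)=\frac up\,r(p)\quad(u\le p),\qquad\bar r(u)=\max_{p\le u'\le u}r(u')\quad(u\ge p).
\]
We have $r(u)\le\bar r(u)\le ur(p)/p$ for all $u$. By Lemma~\ref{lem:tri}(a), $r$ is concave on $[p,1]$. So $\bar r$ is concave and non-decreasing on $[0,1]$, with $\bar r(0)=0$. It is therefore a non-negative mixture of the functions $\min(u,s)$, and \eqref{eq:feasible} gives
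\[
D_n(t)\le\int_0^1\bar r\,g\,du .
\]
The first bound follows from $\bar r(u)\le ur(p)/p$ and $\int_0^1ug\,du=1/n$.

For $u\le p$ we have $\bar r(u)=\int(n-t/p)\,u\,d\mu(s)$. For $u\ge p$, the inequality $T_s(u)\le\min(1,s/u)$ gives
\[
r(u)\le\int(nu-t)\min(1,s/u)\,d\mu(s).
\]
The right-hand side is non-decreasing on $[p,1]$, so it also bounds $\bar r(u)$ there. Since $s\ge p$, both cases can be written as
\[
\bar r(u)\le\int\Big[n\min(u,s)-\frac tp\min(u,p)+t\Big(1-\frac su\Big)_+\Big]d\mu(s).
\]
Integrating the bracket against $g$ gives $d(s)$.

Under $g$, the event $u>s$ has probability $(1-s)^{n-1}$, and the conditional mean of $u$ is $s+(1-s)/n$. By Jensen's inequality, $I(s)\le(1-s)^n/(1-s+ns)$. As $t\le np\le ns$,
\[
(1-s)^n-tI(s)\ge\frac{(1-s)^{n+1}}{1-s+ns}\ge\frac{(1-s)^{n+1}}{1+ns}.\qedhere
\]
\end{proof}

The unit-range model is easier.

\begin{lemma}\label{lem:range}
Consider the unit-range model with regular $F$. Suppose that for every $p\in(0,1)$ some rank-order contest has $\rho S_N(w,p)\ge np$. Then $\GEN_n\le\rho\,\RANK_N$.
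\end{lemma}
\begin{proof}
Let $0<t<n$, and let $p\in(t/n,1)$ maximize $(nu-t)_+V(u)$. All our measures have mass at most $1$, and $V\ge V(p)T_p$. Hence
\[
D_n(t)\le(np-t)V(p)\le V(p)\int(\rho Nu-t)T_p\,d\kappa_w\le\int(\rho Nu-t)_+V\,d\kappa_w .
\]
Now apply Lemma~\ref{lem:dual}.
\end{proof}

\subsection{A Binomial Inequality}
Recall that $\eta$ is defined in terms of $n$, not $N$.

\begin{lemma}\label{lem:binomial}
Let $N\ge cn+4$, $0<s<1$, and $Y\sim\Bin(N,s)$. Then
\[
\E\big(1-\eta(s)Y\big)_+\le\frac{(1-s)^{n+2}}{1+ns}.
\]
\end{lemma}
\begin{proof}
Write $y=1-s$, $\sigma=ns$, and $\eta=\eta(s)$. Note that $y^n\le e^{-\sigma}$, so $\eta\ge(1-e^{-\sigma})/\sigma$.

\emph{Case 1: $\sigma\le3/2$.} Here $\eta>1/2$ and $1-\eta\le\sigma/2$. The expectation is non-increasing in $N$, so it suffices to treat $N=3n+4$. Only $Y=0$ and $Y=1$ contribute, and the expectation equals
\begin{align*}
y^{3n+3}\big(y+(1-\eta)(3\sigma+4s)\big)
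&\le y^{3n+3}\big(1+s+\tfrac32\sigma^2\big)\\
&\le y^{n+2}e^{-2\sigma}\,y(1+s)\big(1+\tfrac32\sigma^2\big).
\end{align*}
We finish by noting that $y(1+s)\le1$ and
\[
(1+\sigma)\big(1+\tfrac32\sigma^2\big)\le1+2\sigma+2\sigma^2+\tfrac43\sigma^3\le e^{2\sigma}.
\]

\emph{Case 2: $\sigma>3/2$.} Write $J=1/\eta=\sigma+\delta$. Then
\[
0\le\delta=\frac{\sigma y^n}{1-y^n}\le\frac{\sigma}{e^\sigma-1}<\frac12 .
\]
Apply the inequality $x_+\le e^{\theta x}/(e\theta)$ with $x=J-Y$ and $\theta=\ln(c/y)\ge\ln c$. This gives
\[
\E(1-Y/J)_+\le\frac{(c/y)^J\,\E(y/c)^Y}{eJ\theta}\le\frac{(c/y)^Jq^N}{e\sigma\ln c},\qquad\text{where } q=y(1+s/c).
\]
As $c\ge3$, we have $1+s/c\le e^{s/c}\le y^{-1/3}$, so $q\le y^{2/3}\le1$. Hence $q^N\le q^{cn}q^4\le y^{cn}e^\sigma y^{8/3}$. The definition of $c$ gives $c^\sigma=e^{(c-2)\sigma}$, and therefore
\[
(c/y)^Jq^N\le y^n\,\big[y^{c-1-s}e^{(c-1)s}\big]^n\,c^\delta\,y^{8/3-\delta}.
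\]
The bracket is at most $1$, because $\ln(1/y)\ge s/(1-s/2)$ and $c-1-s\ge(c-1)(1-s/2)$. Also, $c^\delta y^{8/3-\delta}\le\sqrt c\,y^2$. Finally, $\sqrt c/(e\ln c)=0.569\ldots<3/5$. The expectation is thus at most $3y^{n+2}/(5\sigma)$, and $3/(5\sigma)\le1/(1+\sigma)$ for $\sigma\ge3/2$.
\end{proof}

\subsection{Omitted Proofs}
\subsubsection{Proof of Proposition~\ref{prop:none}}
(a) Every output in a rank-order contest is at most $(N-1)\int_0^1V\,du$. For $V=T_s$, this tends to $0$ as $s\to0$. By Lemma~\ref{lem:approx}, there is a regular $F$ for which it is below $B_L$, and then $\RANK_N=0$. For this $F$, the output required by the pooling contest at $p$ tends to $1>B_L$ as $p\to0$. So $\GEN_n>0$.

(b) Let $V$ be the indicator of $[0,s]$. The pooling contest at $s$ has utility at least $ns\,\eta(s)\ge s$. A rank-order contest has utility at most $\int_0^sN(N-1)u\,du\le N^2s^2$. Take $s$ small and apply Lemma~\ref{lem:approx}. \qed

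\subsubsection{Proof of Theorem~\ref{thm:half}}
\paragraph{Unit-Range.} For $w_i=(n-i)/(n-1)$, the expected prize is $1-u$, so $\kappa_w$ is Lebesgue measure. Then $S_n(w,p)=np/2$, and Lemma~\ref{lem:range} applies with $\rho=2$.

\paragraph{Unit-Sum.} We use the following inequality for integers $m\ge2$:
\begin{equation}\label{eq:elem}
2\big(1-(1-p)^{m-1}\big)\ge mp\qquad\text{for }0\le p\le\frac1{m-1}.
\end{equation}
By concavity, it suffices to check $p=1/(m-1)$. For $m=2$ there is equality. For $m\ge3$ the claim is equivalent to $(1+\frac1{m-2})^{m-2}\ge2$, which follows from Bernoulli's inequality.

Fix $t\in(0,n)$, and take $p$ and $\mu$ from Lemma~\ref{lem:iron}. We verify \eqref{eq:goal} with $\rho=2$ and $N=n$.

Suppose first that $p\le1/(n-1)$, and use the winner-take-all contest. By \eqref{eq:S}, $\int nuT_sg\,du=1-(1-s)^{n-1}$. Also, $\int T_sg\,du\le1-I(s)$. So for $s\ge p$,
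\begin{align*}
\int_0^1(2nu-t)T_s\,g\,du-d(s)
&\ge1-(1-s)^{n-1}(1+s)-t(1-\eta(p))\\
&\ge1-(1-p)^{n-1}(1+p)-np(1-\eta(p))\\
&=2\big(1-(1-p)^{n-1}\big)-np\ \ge\ 0 .
\end{align*}
The second step uses $t\le np$ and the fact that $(1-s)^{n-2}(1-s^2)$ is decreasing. The last step is \eqref{eq:elem}. Integrating against $\mu$ and using $V\ge\int T_s\,d\mu$ gives \eqref{eq:goal}.

Suppose now that $p>1/(n-1)$. Let $m=\lfloor1/p\rfloor+1$, so that $2\le m\le n$ and $1/m<p\le1/(m-1)$. Use the prizes
\[
w_i=\frac mn\binom{n-i}{m-1}\Big/\binom{n-1}{m-1}.
\]
These are the expected prizes by rank when the best of $m$ randomly chosen players receives $1$. They are non-increasing, they sum to $1$, and $\kappa_w$ has density $\frac mng_{m,1}$. By \eqref{eq:S} for $m$ players and \eqref{eq:elem},
\[
\int(2nu-t)T_p\,d\kappa_w\ge2\big(1-(1-p)^{m-1}\big)-\frac{tm}n\ge mp\Big(1-\frac t{np}\Big)\ge1-\frac t{np}.
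\]
Now $V\ge V(p)T_p$ and the first bound of Lemma~\ref{lem:iron} give \eqref{eq:goal}.

\paragraph{Tightness.} Let $n=2$, $B=1$, and $V=T_s$. In both models $\RANK_2=s$, while pooling at $s$ yields at least $2s-s^2$. Take $s$ small and apply Lemma~\ref{lem:approx}. \qed

\subsubsection{Proof of Theorem~\ref{thm:sum}}
\paragraph{Upper bound.} Let $N\ge cn+4$. Fix $t\in(0,n)$, and take $p$ and $\mu$ from Lemma~\ref{lem:iron}. Award prizes of size $\eta(p)$ in order of rank until the budget runs out, so that $W(i)=\min(1,i\eta(p))$. Since $\eta(p)\ge1/n$, we have $W(N)=1$ and $w_N=0$. The measure $\kappa_w$ has mass $\eta(p)$.

Let $s\ge p$ and $Y\sim\Bin(N,s)$. We use, in turn, \eqref{eq:S}, Lemma~\ref{lem:binomial} together with $\eta(p)\ge\eta(s)$, and \eqref{eq:d}:
\begin{align*}
\int(Nu-t)T_s\,d\kappa_w
&\ge1-\frac{\E(1-\eta(p)Y)_+}{1-s}-t\eta(p)\\
&\ge1-\frac{(1-s)^{n+1}}{1+ns}-t\eta(p)\ \ge\ d(s).
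\end{align*}
Integrating against $\mu$ and using $V\ge\int T_s\,d\mu$ gives \eqref{eq:goal} with $\rho=1$.

\paragraph{Lower bound.} Fix $\gamma\in(1,c)$, so that $0<\gamma-1-\ln\gamma<1$. For an integer $\sigma\ge2$, put
\[
t=\frac14\,e^{-\gamma\sigma}\frac{(\gamma\sigma)^{\sigma-1}}{(\sigma-1)!}
=\exp\big(-(\gamma-1-\ln\gamma)\sigma+O(\ln\sigma)\big).
\]
Fix $\sigma$ so large that $t\le1/(2\sigma)$ and $t/(2\sigma^2)>e^{-\sigma}$. For large $n$, let $p=\sigma/n$, $V=T_p$, and $B=\eta(p)\le1/\sigma$. Pooling at $p$ gives utility $1-(1-p)^n\ge1-e^{-\sigma}$.

Let $2\le N\le\gamma n$ and $Y\sim\Bin(N,p)$. Then $\Prob[Y\le\sigma-1]\ge\Prob[\Bin(\lfloor\gamma n\rfloor,p)=\sigma-1]$, and the right-hand side tends to $4t$ as $n\to\infty$. So $\Prob[Y\le\sigma-1]\ge2t$ once $n$ is large, for all such $N$. By \eqref{eq:weak} and linearity in $\alpha$,
\[
\RANK_N\le\frac t\sigma+\max_jA_j,\qquad A_j=\int_0^1(Nu-t)_+T_p(u)\,\frac{g_{N,j}(u)}j\,du .
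\]
If $j\ge\sigma$, then \eqref{eq:S} gives
\[
A_j\le1-\E(1-Y/j)_+\le1-\frac{\Prob[Y\le\sigma-1]}\sigma\le1-\frac{2t}\sigma .
\]
If $j<\sigma$, use $T_p\le1$. Then $A_j$ is at most $1$ minus the expected total prize of the players with quantile at most $t/N$. Each such player has expected prize at least $(1-t/N)^{N-1}/j\ge(1-t)/j$, and their expected number is $t$. Hence $A_j\le1-t(1-t)/(\sigma-1)$, and
\[
\frac t\sigma+A_j\le1-\frac{t(1-t\sigma)}{\sigma(\sigma-1)}\le1-\frac t{2\sigma^2}.
\]
Altogether, $\RANK_N\le1-t/(2\sigma^2)<1-e^{-\sigma}$. By Lemma~\ref{lem:approx}, there is a regular $F$ with $\RANK_N<\GEN_n$ for all $N\le\gamma n$. So $N^*(n)>\gamma n$ for all large $n$. \qed

\subsubsection{Proof of Theorem~\ref{thm:range}}
\paragraph{Upper bound.} Fix $p\in(0,1)$, and let $Y\sim\Bin(N,p)$ and $Z=Y-Np$. Let $j$ be the least integer with $\Prob[Y>j]\le p$. Since $p^N\le p<1-(1-p)^N$, we have $1\le j\le N-1$. Define $\chi=1$ if $Y>j$ and $\chi=0$ if $Y<j$. On the event $Y=j$, give $\chi$ the value in $[0,1]$ that makes $\E\chi=p$. Then $\min(Y,j)=Y-(Y-j)\chi$. For simple contest $j$, formula \eqref{eq:S} becomes
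\[
S_N(w,p)=\frac{\E\min(Y,j)-pj}{1-p}=p\big(N-\Lambda_N(p)\big),\qquad\Lambda_N(p)=\frac{\E[Z\chi]}{p(1-p)}.
\]
By Lemma~\ref{lem:range}, $\RANK_N\ge\GEN_n$ whenever $N-\sup_p\Lambda_N(p)\ge n$. As $\chi$ has variance at most $p(1-p)$, the Cauchy--Schwarz inequality gives $\Lambda_N(p)\le\sqrt N$. This proves the first claim.

It remains to show that $\sup_p\Lambda_N(p)\le(\sqrt{2/\pi}+o(1))\sqrt N$. By compactness, it suffices to consider sequences with $N\to\infty$ and $p\to p_0\in[0,1]$.

If $p_0\in\{0,1\}$, let $q=\min(p,1-p)$. We have $\E Z^4\le3N^2q^2+Nq$ and $\E[Z\chi]=-\E[Z(1-\chi)]$. H\"older's inequality gives $\E[Z\chi]\le(\E Z^4)^{1/4}q^{3/4}$. Therefore
\[
\Lambda_N(p)\le2(3N^2q+N)^{1/4}=o(\sqrt N).
\]

If $0<p_0<1$, let $\Phi$ be the standard normal distribution function and let $\Phi(z)=1-p_0$. The variables $Z/\sqrt{Np(1-p)}$ have unit variance and converge in law to a standard normal variable. Hence
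\[
\frac{\Lambda_N(p)}{\sqrt N}\to\frac{\Phi'(z)}{\sqrt{\Phi(z)(1-\Phi(z))}}.
\]
P\'olya's inequality~\cite{Polya} states that $(2\Phi(z)-1)^2\le1-e^{-2z^2/\pi}$, or equivalently $4\Phi(z)(1-\Phi(z))\ge e^{-2z^2/\pi}$. So the limit is at most $\sqrt{2/\pi}\,e^{-z^2/2+z^2/\pi}\le\sqrt{2/\pi}$.

\paragraph{Lower bound.} Take $V=T_{1/2}$ and $B=1$, so that the threshold is never exceeded. Pooling at $1/2$ yields $n/2$. Let $Y\sim\Bin(N,1/2)$. By \eqref{eq:S} and the central limit theorem,
\[
\RANK_N=\max_j\big(2\,\E\min(Y,j)-j\big)=\frac N2-\min_j\E|Y-j|=\frac N2-(1+o(1))\sqrt{\frac N{2\pi}} .
\]
By Lemma~\ref{lem:approx}, this quantity is at least $n/2$ for $N=N^*(n)$. Hence $N^*(n)\ge n+(1-o(1))\sqrt{2n/\pi}$. \qed

\end{document}
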